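\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Cao}{\mathcal C_{(\mathrm{AO})}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\bigovt}{\mathop{\overline{\bigotimes}}}

\begin{document}

\title[A short proof of unique prime factorization]{A short proof of unique prime factorization for a class of type III factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

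\begin{abstract}
Houdayer and Isono proved that a finite tensor product of nonamenable factors from their class $\Cao$, which includes the free Araki--Woods factors, determines its components up to order and stable isomorphism. We give a short proof of their classification and unique prime factorization theorems, with no hypothesis on centralizers. The proof treats all types at once and uses neither intertwining-by-bimodules nor bicentralizers. To a tensor factor $Q$ we attach a single slice map. If this map annihilates the compact operators coming from every component, then $Q$ is amenable. If it does not, comparison of modules over a factor yields a unitary that conjugates one of the components into $Q$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Building on Ozawa's solidity theorem \cite{Oz04}, Ozawa and Popa \cite{OP04} proved Unique Prime Factorization (UPF) for tensor products of ${\rm II_1}$ factors of hyperbolic groups. Isono \cite{Is17} obtained type ${\rm III}$ analogues for free quantum group factors. Houdayer and Isono \cite{HI17} then proved a theorem that covers both families, as well as all free Araki--Woods factors. The purpose of this paper is to give a short proof of their theorem from general facts about operator algebras.

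Throughout, all von Neumann algebras other than biduals have separable predual, and all inclusions are unital. A von Neumann algebra lies in the class $\Cao$ if it is the range of a faithful normal conditional expectation on a von Neumann algebra satisfying the strong condition (AO), which we recall in Definition \ref{def-AO}. Examples are listed in \cite[Examples 2.8]{HI17}. Two factors are \emph{stably isomorphic} if they become isomorphic after tensoring with $\B(\ell^2)$. We first state the classification theorem \cite[Theorem A]{HI17}.

\begin{letterthm}\label{thmA}
Let $M_1, \dots, M_m$ and $N_1, \dots, N_n$, with $m, n \geq 1$, be nonamenable factors in $\Cao$, and let $M_0$ and $N_0$ be amenable factors, possibly equal to $\C$. The following are equivalent.
\begin{enumerate}
\item $M_0 \ovt M_1 \ovt \cdots \ovt M_m$ is stably isomorphic to $N_0 \ovt N_1 \ovt \cdots \ovt N_n$.
\item $m = n$, $N_0$ is stably isomorphic to $M_0$, and for some $\sigma \in \mathfrak S_n$, $N_j$ is stably isomorphic to $M_{\sigma(j)}$ for every $1 \leq j \leq n$.
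\end{enumerate}
\end{letterthm}

The second theorem also describes the position of the components inside the tensor product.

\begin{notation}
For a subfactor $A$ of a factor $M$, put $A^c = A' \cap M$. We call $A$ a \emph{tensor factor} of $M$ if $M = A \ovt A^c$. For tensor factors $A$ and $B$, the relation $A \sim_M B$ of \cite{HI17} means that some nonzero partial isometry $v \in M$ satisfies
$$v^*v = pp', \qquad vv^* = qq', \qquad v \, pAp\,p' \, v^* = qBq\,q'$$
for projections $p \in A$, $p' \in A^c$, $q \in B$ and $q' \in B^c$.
\end{notation}

\begin{letterthm}\label{thmB}
Suppose that
$$M = M_1 \ovt \cdots \ovt M_m = N_1 \ovt \cdots \ovt N_n,$$
where $m, n \geq 1$, the $M_i$ are nonamenable factors in $\Cao$ and the $N_j$ are factors not of type ${\rm I}$.
\begin{enumerate}
\item We have $m \geq n$.
\item If $m = n$, exactly one $\sigma \in \mathfrak S_n$ satisfies $N_j \sim_M M_{\sigma(j)}$ for all $j$. The factors $N_j$ and $M_{\sigma(j)}$ are then stably isomorphic. If all the $M_i$ are of type ${\rm III}$, they are conjugate by a unitary of $M$.
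\end{enumerate}
\end{letterthm}

This is \cite[Theorem B]{HI17} without the assumption that each $N_j$ has a faithful normal state with irreducible centralizer. That assumption was first removed by Ando, Haagerup, Houdayer and Marrakchi \cite[Application 4]{AHHM20}. Both theorems will follow from Theorem \ref{thm-structure}, which describes all tensor decompositions of $M_0 \ovt \cdots \ovt M_m$ up to amplification. The more general UPF statement \cite[Theorem 5.6]{HI17} is recovered in Theorem \ref{thm-upf}.

The proof in \cite{HI17} locates finite subalgebras of the unknown factors. It requires an extension of Popa's intertwining theorem to type ${\rm III}$ targets, based on operator valued weights, together with a series of permanence properties of the resulting relation. It also requires irreducible finite subfactors with expectation. These are supplied by a solution of the bicentralizer problem in $\Cao$ \cite[Theorem C]{HI17}, which rests on ultraproducts and on Haagerup's work \cite{Ha87}. The improvement in \cite{AHHM20} uses a further theorem on bicentralizers of tensor products. Stronger tools are now available: Isono \cite{Is25} derived an intertwining criterion for type ${\rm III}$ subalgebras from the weak relative Dixmier property, and Houdayer and Marrakchi \cite{HM26} solved the bicentralizer problem in general. Our proof of Theorems \ref{thmA} and \ref{thmB} needs none of these results. In particular, we neither use nor reprove \cite[Theorem C]{HI17}.

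Here is the argument. Given $M = P \ovt Q$, choose a state $\omega$ on $\B(\rL^2(P))$ that is a product of normal states on $P$ and $P'$. Such a state exists just because $P$ is a factor. The slice map $\Phi = \omega \otimes \id$ takes the place of averaging over a finite subalgebra. If $\Phi$ vanishes on $\K(\rL^2(M_i)) \otimes 1$ for every $i \geq 1$, then $Q$ is amenable (Theorem \ref{thm-key}). Otherwise, the $M$-$M$-bimodule
$$\mathcal H = \rL^2(P) \otimes \rL^2(P) \otimes \rL^2(Q)$$
contains the standard bimodule of some $M_i$. The point is that $\mathcal H$ is factorial, so that it is a \emph{multiple} of $\rL^2(M_i)$. Up to multiplicity, it is then isomorphic to $\rL^2(M)$ as an $M_i$-$M$-bimodule, and this isomorphism is itself a unitary conjugating $M_i$ into $Q$ (Theorem \ref{thm-conjugacy}). We cancel $M_i$ and repeat.

Several ideas come from earlier work. Deducing amenability from a completely positive map that kills compact operators is Ozawa's method \cite{Oz04}. Its use in tensor products and the cancellation of one component at a time are due to Ozawa and Popa \cite{OP04}. The work closest to our use of $\mathcal H$ is that of Isono and Marrakchi \cite{IM22}, who study tensor factors through the bimodule $\rL^2\langle M, Q \rangle \cong \mathcal H$ and its weak containment in $\rL^2(M)$. Compact operators are used to extract a copy of the standard bimodule by Bannon, Marrakchi and Ozawa \cite[Proposition 3.2]{BMO20}. That such a copy in $\mathcal H$ leads to a stable conjugacy is known through intertwining theory, see \cite[Sections 2 and 3]{IM22}. Our contribution is to run Ozawa's argument on the slice map $\Phi$, and to replace intertwining theory by the factoriality argument above.

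\tableofcontents

\section{Preliminaries}

\subsection*{Standard forms and modules}

Modules over von Neumann algebras are Hilbert spaces with normal unital actions. The standard form $\rL^2(M)$ is an $M$-$M$-bimodule, and the operators of right multiplication form the commutant $M' = JMJ$. This bimodule is irreducible when $M$ is a factor. We have $\rL^2(P \ovt Q) = \rL^2(P) \otimes \rL^2(Q)$ as bimodules. A faithful normal conditional expectation $\mathcal M \to M$ gives an $M$-$M$-bimodular isometry $\rL^2(M) \to \rL^2(\mathcal M)$. For all this, see \cite[Chapter IX]{Ta03}.

\begin{lem}\label{lem-module}
If $N$ is an infinite factor and $L$ is a nonzero separable right $N$-module, then $\ell^2 \otimes L \cong \rL^2(N)$ as right $N$-modules.
\end{lem}

\begin{proof}
The commutant of the right action on $(\ell^2 \otimes L) \oplus \rL^2(N)$ is a $\sigma$-finite factor. The projections onto the two summands are infinite in it, hence equivalent.
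\end{proof}

\subsection*{Amenability and the strong condition (AO)}

A von Neumann algebra $N \subset \B(H)$ is \emph{amenable} if it is injective, that is, the range of a norm one projection on $\B(H)$. A finite tensor product of factors is amenable (resp.\ of type ${\rm I}$) exactly when each component is. We use two classical theorems.
\begin{itemize}
\item The bidual of a nuclear C$^*$-algebra is injective \cite{EL77}.
\item An amenable factor is approximately finite dimensional \cite{Co76}. In particular, it has a $\sigma$-weakly dense unital nuclear C$^*$-subalgebra.
\end{itemize}

\begin{df}[{\cite[Definition 2.6]{HI17}}]\label{def-AO}
A von Neumann algebra $\mathcal M$ satisfies the \emph{strong condition} (AO) if there are unital C$^*$-algebras $\mathcal A \subset \mathcal C \subset \B(\rL^2(\mathcal M))$, with $\mathcal A$ exact and $\mathcal C$ nuclear, such that $\mathcal A$ is a $\sigma$-weakly dense subalgebra of $\mathcal M$ and $[c, b]$ is compact for all $c \in \mathcal C$ and $b \in J \mathcal A J$.
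\end{df}

\subsection*{Completely positive maps}

Our unital completely positive (ucp) maps will be normal only on certain subalgebras. The following lemma provides all the continuity we need.

\begin{lem}\label{lem-CS}
Let $\Psi : \B(H) \to \B(K)$ be a ucp map and let $T \in \B(H)$.
\begin{enumerate}
\item If $\Psi(S^*S) = 0$, then $\Psi(TS) = 0$.
\item If $\Psi$ is normal on a von Neumann algebra $N \subset \B(H)$, then $y \mapsto \Psi(Ty)$ and $y \mapsto \Psi(yT)$ are continuous on bounded subsets of $N$, from the $\ast$-strong to the weak operator topology.
\end{enumerate}
\end{lem}

\begin{proof}
Stinespring's theorem gives
$$|\langle \Psi(TS) \eta, \zeta \rangle| \leq \|T\| \, \|\zeta\| \, \langle \Psi(S^*S) \eta, \eta \rangle^{1/2}.$$
Both assertions follow, using $\Psi(yT) = \Psi(T^*y^*)^*$ for the last map.
\end{proof}

\subsection*{Equivalence of tensor factors}

The next lemma serves only to put our conclusions in the form stated in Theorem \ref{thmB}.

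\begin{lem}\label{lem-sim}
The relation $\sim_M$ is an equivalence relation on the tensor factors of a factor $M$. Moreover, the following hold for tensor factors $A, B \subset M$.
\begin{enumerate}
\item If $B$ is unitarily conjugate to $A$, or if $B = A \ovt F$ for a type ${\rm I}$ factor $F \subset A^c$, then $A \sim_M B$.
\item If $F$ is a type ${\rm I}$ factor and $A \sim_{M \ovt F} B$, then $A \sim_M B$.
\item If $A \sim_M B$, then $A$ and $B$ are stably isomorphic. If in addition $A$ and $A^c$ are of type ${\rm III}$, then $A$ and $B$ are unitarily conjugate.
\item If $A \sim_M B$ and $A$ commutes with $B$, then $A$ is of type ${\rm I}$.
\end{enumerate}
\end{lem}

\begin{proof}
Reflexivity and symmetry are clear. Let $v, p, p', q, q'$ implement $A \sim_M B$. Taking relative commutants, we see that
$$\Ad(v) : pAp \ovt p'A^cp' \to qBq \ovt q'B^cq'$$
is a tensor product $\alpha \otimes \beta$ of two isomorphisms. If $w \in A$ and $w' \in A^c$ are nonzero partial isometries with final projections $r \leq p$ and $r' \leq p'$, then $vww'$ again implements $A \sim_M B$, with final projection $\alpha(r)\beta(r')$. Thus we may replace $p$ and $p'$ by any nonzero projections subequivalent to them in $A$ and $A^c$, at the cost of decreasing $q$ and $q'$. The same holds with the two sides exchanged. Now suppose that $A \sim_M B$ and $B \sim_M C$. By comparison of projections in the factors $B$ and $B^c$, we can arrange that both relations use the same $q$ and $q'$. The product of the two partial isometries then implements $A \sim_M C$.

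(1) The first case is clear. In the second, take $p = q' = 1$ and let $v = p' = q$ be a minimal projection of $F$.

(2) Let $e \in F$ be a minimal projection. As above, arrange first that $p' \leq 1 \otimes e$ and then that $q' \leq 1 \otimes e$. Now $v$, $p'$ and $q'$ lie in $M \otimes e \cong M$.

(3) We have $pAp \cong qBq$, and a factor is stably isomorphic to its nonzero corners. If $A$ and $A^c$ are of type ${\rm III}$, then so are $B$ and $B^c$, because of $\alpha$ and $\beta$. Each of $p, p', q, q'$ is then equivalent to $1$ in its own factor. Multiplying $v$ by the four corresponding partial isometries gives the required unitary.

(4) Left multiplication by $v$ is a unitary
$$p\rL^2(A) \otimes p'\rL^2(A^c) \to q\rL^2(B) \otimes q'\rL^2(B^c)$$
that commutes with the right action of $A$. On the first space, $pAp$ and the right action of $A$ generate $\B(p\rL^2(A)) \otimes 1$. On the second, $qBq$ and the right action of $A$ generate a copy of $qBq \ovt A^{\rm op}$, since $A \subset B^c$. So $qBq \ovt A^{\rm op}$ is of type ${\rm I}$, and hence so is $A$.
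\end{proof}

\section{A conjugacy criterion for tensor factors}

\subsection*{The slice map of a tensor factor}

Let $M = P \ovt Q$ be a factor and fix a unit vector $\xi \in \rL^2(P)$. Since $P$ is a factor, the multiplication map $P \otimes_{\rm alg} P' \to \B(\rL^2(P))$ is injective, by the lemma of Murray and von Neumann. It therefore induces a C$^*$-norm on $P \otimes_{\rm alg} P'$. By Takesaki's theorem, every C$^*$-norm dominates the spatial one (see \cite[Section IV.4]{Ta02} for both facts). Product states are thus continuous for this norm, and the Hahn--Banach theorem provides a state $\omega$ on $\B(\rL^2(P))$ such that
\begin{equation}\label{eq-product}
\omega(ab) = \langle a \xi, \xi \rangle \langle b \xi, \xi \rangle \qquad (a \in P, \ b \in P').
\end{equation}
Define $\Phi : \B(\rL^2(M)) = \B(\rL^2(P)) \ovt \B(\rL^2(Q)) \to \B(\rL^2(Q))$ by
$$\psi(\Phi(T)) = \omega\bigl((\id \otimes \psi)(T)\bigr) \qquad (\psi \in \B(\rL^2(Q))_*).$$
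We call $\Phi$ a \emph{slice map for $Q$}. It has the following properties.
\begin{enumerate}
\item[(S1)] $\Phi$ is ucp and $\B(\rL^2(Q))$-bimodular, and $\Phi(S \otimes T) = \omega(S) T$.
\item[(S2)] $\Phi$ is normal on $M$ and on $M'$.
\end{enumerate}
Indeed, $\omega$ is a weak$^*$ limit of normal states $\omega_\lambda$, and $\Phi$ is the pointwise $\sigma$-weak limit of the maps $\omega_\lambda \otimes \id$. This gives (S1). The maps $\id \otimes \psi$ send $M$ into $P$ and $M'$ into $P'$. So by \eqref{eq-product}, $\Phi$ agrees on $M$ and on $M'$ with the normal map $\langle \, \cdot \, \xi, \xi \rangle \otimes \id$. This gives (S2).

\subsection*{Main result}

For a tensor factor $A \subset M$, write
$$\K_A = \K(\rL^2(A)) \otimes 1 \subset \B(\rL^2(A) \otimes \rL^2(A^c)) = \B(\rL^2(M)).$$
The following criterion holds for arbitrary factors.

\begin{thm}\label{thm-conjugacy}
Let $A$ and $Q$ be tensor factors of a factor $M$ such that $A^c$ and $Q$ are infinite. Suppose that $\Phi(\K_A) \neq \{0\}$ for some slice map $\Phi$ for $Q$. Then there are a unitary $u \in M$ and an infinite subfactor $D \subset Q$ such that
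$$Q = uAu^* \ovt D \quad \text{and} \quad uA^cu^* = Q^c \ovt D.$$
\end{thm}

\begin{proof}
Put $P = Q^c$ and $\mathcal H = \rL^2(P) \otimes \rL^2(P) \otimes \rL^2(Q)$. In leg notation, let $x \in M = P \ovt Q$ act on $\mathcal H$ by $x_{13}$, and let $y \in M' = P' \ovt Q'$ act by $y_{23}$. These normal representations commute, so $\mathcal H$ is an $M$-$M$-bimodule. Together they generate $P \ovt P' \ovt \B(\rL^2(Q))$, which is a factor.

\smallskip
\noindent\emph{Step 1. As an $A$-$A$-bimodule, $\mathcal H$ contains $\rL^2(A)$.}

Choose a unit vector $\eta \in \rL^2(Q)$ such that the state $\varphi = \langle \Phi(\, \cdot \,) \eta, \eta \rangle$ on $\B(\rL^2(M))$ does not vanish on $\K_A$. With $\xi$ as in \eqref{eq-product}, put $\zeta = \xi \otimes \xi \otimes \eta \in \mathcal H$. Then
\begin{equation}\label{eq-coefficient}
\varphi(xy) = \langle x_{13} \, y_{23} \, \zeta, \zeta \rangle \qquad (x \in M, \ y \in M').
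\end{equation}
For elementary tensors $x$ and $y$, this follows from \eqref{eq-product} and (S1). It extends to all $x$, and then to all $y$, by (S2), Lemma \ref{lem-CS}(2) and Kaplansky's density theorem.

Let $(\pi, K, \Omega)$ be the GNS triple of $\varphi$. By \eqref{eq-coefficient}, $\zeta$ and $\Omega$ define the same state on $M \otimes_{\rm alg} M'$. Hence there is a partial isometry $V : \mathcal H \to K$, supported on the cyclic subspace of $\zeta$, such that
$$V \zeta = \Omega \quad \text{and} \quad V x_{13} \, y_{23} = \pi(xy) V \qquad (x \in M, \ y \in M').$$
The closed span $K_0$ of $\pi(\K_A) K$ is invariant under $\pi(\B(\rL^2(A)) \otimes 1)$. The resulting representation of $\B(\rL^2(A))$ on $K_0$ is nondegenerate on the compact operators, so it is a multiple of the identity representation. Since $\varphi(\K_A) \neq \{0\}$, the vector $\Omega$ is not orthogonal to $K_0$. Projecting onto a suitable summand, we get a bounded $\B(\rL^2(A))$-linear map $S : K \to \rL^2(A)$ with $S \Omega \neq 0$. Thus $SV : \mathcal H \to \rL^2(A)$ is nonzero and $A$-$A$-bimodular. As $\rL^2(A)$ is irreducible, $(SV)^*$ is a nonzero multiple of an isometry.

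\smallskip
\noindent\emph{Step 2. As $A$-$M$-bimodules, $\ell^2 \otimes \mathcal H$ and $\rL^2(M)$ are isomorphic.}

Let $\mathcal N \subset \B(\mathcal H)$ be the von Neumann algebra generated by the left and right actions of $A$. Its center commutes with both actions of $A$ and with both actions of $A^c$. It is therefore central in the factor generated by the two actions of $M$, so $\mathcal N$ is a factor. A factorial representation that contains an irreducible one is a multiple of it. By Step 1, we may thus write
$$\mathcal H = \rL^2(A) \otimes L$$
as $A$-$A$-bimodules, for a nonzero separable Hilbert space $L$. The right action of $A^c$ commutes with $\mathcal N = \B(\rL^2(A)) \otimes 1$, so it comes from a right $A^c$-module structure on $L$. Lemma \ref{lem-module} gives $\ell^2 \otimes L \cong \rL^2(A^c)$ as right $A^c$-modules. Tensoring with $\rL^2(A)$, we obtain an $A$-$M$-bimodular unitary
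$$U_1 : \ell^2 \otimes \mathcal H \to \rL^2(A) \otimes \rL^2(A^c) = \rL^2(M).$$

\smallskip
\noindent\emph{Step 3. Construction of $u$ and $D$.}

Since $Q$ is infinite, Lemma \ref{lem-module} also gives a right $Q$-modular unitary
$$W : \ell^2 \otimes \rL^2(P) \otimes \rL^2(Q) \to \rL^2(Q).$$
Taking commutants of the right actions, we see that $\Ad(W)$ maps $\B(\ell^2) \ovt \B(\rL^2(P)) \ovt Q$ onto $Q$. Hence $\theta(x) = W(1 \otimes x)W^*$ defines an embedding $\theta : M \to Q$. Its range commutes with the type ${\rm I}_\infty$ subfactor $W(\B(\ell^2) \otimes 1)W^*$ of $Q$.

Apply $W$ to $\ell^2$ and to the first and third legs of $\mathcal H$, leaving the second leg untouched. This gives a unitary
$$U_2 : \ell^2 \otimes \mathcal H \to \rL^2(P) \otimes \rL^2(Q) = \rL^2(M).$$
It is right $M$-modular, and it carries the left action of $x \in M$ to left multiplication by $\theta(x) \in Q$. The unitary $u = U_2 U_1^*$ commutes with the right action of $M$, so $u \in M$. By construction, $uau^* = \theta(a)$ for every $a \in A$.

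Thus $uAu^* \subset Q$, and $D = (uAu^*)' \cap Q$ is infinite. We have
$$uA^cu^* = (uAu^*)' \cap (P \ovt Q) = P \ovt D.$$
So $D$ is a factor and $M = uAu^* \ovt P \ovt D$. Taking the relative commutant of $P$ gives $Q = uAu^* \ovt D$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

In Theorems \ref{thm-key}, \ref{thm-structure} and \ref{thm-upf}, we consider a tensor product
$$M = M_0 \ovt M_1 \ovt \cdots \ovt M_m,$$
where $M_0$ is an amenable factor and $M_1, \dots, M_m$ are nonamenable factors in $\Cao$.

\subsection*{A key intermediate result}

The strong condition (AO) enters only through the following theorem.

\begin{thm}\label{thm-key}
Let $Q$ be a tensor factor of $M$ and let $\Phi$ be a slice map for $Q$. If $\Phi(\K_{M_i}) = \{0\}$ for all $1 \leq i \leq m$, then $Q$ is amenable.
\end{thm}

\begin{proof}
For $i \geq 1$, choose $\mathcal M_i \supset M_i$ with a faithful normal conditional expectation onto $M_i$ and with C$^*$-algebras $\mathcal A_i \subset \mathcal C_i$ as in Definition \ref{def-AO}. Put $\mathcal M_0 = M_0$, and let $\mathcal A_0 = \mathcal C_0$ be a $\sigma$-weakly dense unital nuclear C$^*$-subalgebra of $M_0$. On $\rL^2(\mathcal M_0) \otimes \cdots \otimes \rL^2(\mathcal M_m)$, put
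$$\mathcal M = \mathcal M_0 \ovt \cdots \ovt \mathcal M_m,$$
$$\mathcal A = \mathcal A_0 \otimes_{\min} \cdots \otimes_{\min} \mathcal A_m, \qquad \mathcal C = \mathcal C_0 \otimes_{\min} \cdots \otimes_{\min} \mathcal C_m.$$
Then $\mathcal C$ is nuclear, and $\mathcal A \subset \mathcal C$ is $\sigma$-weakly dense in $\mathcal M$.

Let $\iota : \rL^2(M) \to \rL^2(\mathcal M)$ be the tensor product of the $M_i$-$M_i$-bimodular isometries $\iota_i : \rL^2(M_i) \to \rL^2(\mathcal M_i)$. Consider the ucp map
$$\Psi : \B(\rL^2(\mathcal M)) \to \B(\rL^2(Q)), \qquad \Psi(T) = \Phi(\iota^* T \iota).$$
Since $\iota$ is $M$-$M$-bimodular, we have $\iota^* \mathcal M \iota \subset M$ and $\iota^* \mathcal M' \iota \subset M'$. By (S2), $\Psi$ is normal on $\mathcal M$ and on $\mathcal M'$. Write $\rho(y)$ for right multiplication by $y \in Q$, on $\rL^2(\mathcal M)$ as well as on $\rL^2(Q)$. By (S1),
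\begin{equation}\label{eq-Psi}
\Psi(y) = y \quad \text{and} \quad \Psi([T, \rho(y)]) = [\Psi(T), \rho(y)]
\end{equation}
for all $y \in Q$ and $T \in \B(\rL^2(\mathcal M))$.

We claim that $\Psi(\mathcal C) \subset Q$. For $i \geq 1$ and $k \in \K(\rL^2(\mathcal M_i))$, let $k^{(i)}$ denote $k$ acting on the $i$-th leg. Then $\iota^* k^{(i)} \iota = \iota_i^* k \iota_i \otimes 1 \in \K_{M_i}$, so $\Psi(k^{(i)}) = 0$. Applying this to $k^*k$ and using Lemma \ref{lem-CS}(1), we get
\begin{equation}\label{eq-vanish}
\Psi(T k^{(i)}) = 0 \qquad (T \in \B(\rL^2(\mathcal M))).
\end{equation}
Now let $c = c_0 \otimes \cdots \otimes c_m$ and $b = b_0 \otimes \cdots \otimes b_m$, with $c_i \in \mathcal C_i$ and $b_i \in J_i \mathcal A_i J_i$. Then
$$[c, b] = \sum_{i = 0}^m b_0 c_0 \otimes \cdots \otimes b_{i-1} c_{i-1} \otimes [c_i, b_i] \otimes c_{i+1} b_{i+1} \otimes \cdots \otimes c_m b_m.$$
Here $[c_0, b_0] = 0$ and $[c_i, b_i]$ is compact for $i \geq 1$. So $\Psi([c, b]) = 0$ by \eqref{eq-vanish}. The elements $b$ span a $\sigma$-weakly dense $\ast$-subalgebra of $\mathcal M'$, and the elements $c$ span a norm dense subspace of $\mathcal C$. By Lemma \ref{lem-CS}(2) and Kaplansky's density theorem, $\Psi([c, b]) = 0$ for all $c \in \mathcal C$ and all $b \in \mathcal M'$. Taking $b = \rho(y)$ and using \eqref{eq-Psi}, we obtain $\Psi(\mathcal C) \subset \rho(Q)' = Q$, as claimed.

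Extend $\Psi|_{\mathcal C}$ to a normal ucp map $\widetilde \Psi : \mathcal C^{**} \to Q$, and extend the inclusion $\mathcal A \subset \mathcal M$ to a normal surjective $\ast$-homomorphism $\pi : \mathcal A^{**} \to \mathcal M$. On $\mathcal A^{**} \subset \mathcal C^{**}$ we have $\widetilde \Psi = \Psi \circ \pi$, because both maps are normal and they agree on $\mathcal A$. The kernel of $\pi$ is a direct summand of $\mathcal A^{**}$, so there is a (possibly nonunital) $\ast$-homomorphism $s : \mathcal M \to \mathcal A^{**}$ with $\pi \circ s = \id$. By \eqref{eq-Psi},
$$\widetilde \Psi(s(y)) = \Psi(y) = y \qquad (y \in Q).$$
Since $\mathcal C^{**}$ is injective, $s|_Q$ extends to a completely positive contraction $\B(\rL^2(Q)) \to \mathcal C^{**}$. Its composition with $\widetilde \Psi$ is a norm one projection onto $Q$.
\end{proof}

\subsection*{Proofs of Theorems \ref{thmA} and \ref{thmB}}

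For infinite factors, Theorems \ref{thm-conjugacy} and \ref{thm-key} give a factorization by a single unitary, with no corners to keep track of.

\begin{thm}\label{thm-structure}
Suppose that $M = N_0 \ovt \cdots \ovt N_n$ and that the factors $M_0, N_0, \dots, N_n$ are infinite. Then there are a unitary $u \in M$, subfactors $R_j \subset N_j$ and a partition $\{1, \dots, m\} = I_0 \sqcup \cdots \sqcup I_n$ into possibly empty sets such that
$$uM_0u^* = R_0 \ovt \cdots \ovt R_n \quad \text{and} \quad N_j = R_j \ovt \bigovt_{i \in I_j} uM_iu^* \quad (0 \leq j \leq n).$$
\end{thm}

\begin{proof}
We argue by induction on $m \geq 0$. If $m = 0$, take $u = 1$ and $R_j = N_j$.

If $m \geq 1$, then $M$ is nonamenable, and hence so is some $N_j$. Let $\Phi$ be a slice map for $N_j$. By Theorem \ref{thm-key}, $\Phi(\K_{M_i}) \neq \{0\}$ for some $i \geq 1$. The factor $M_i^c$ is infinite because it contains $M_0$. So Theorem \ref{thm-conjugacy} gives a unitary $w \in M$ and an infinite factor $D$ with $N_j = wM_iw^* \ovt D$ and
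$$wM_i^cw^* = \bigovt_{k \neq i} wM_kw^* = D \ovt \bigovt_{l \neq j} N_l.$$
Apply the induction hypothesis to these two decompositions, with $D$ in place of $N_j$. It provides a unitary $u_1 \in wM_i^cw^*$, the factors $R_0, \dots, R_n$ and a partition of $\{1, \dots, m\} \setminus \{i\}$. Since $u_1$ commutes with $wM_iw^*$, it remains to put $u = u_1 w$ and to add $i$ to $I_j$.
\end{proof}

Recall that a factor $N$ is \emph{McDuff} if $N \cong N \ovt R$, where $R$ is the hyperfinite ${\rm II_1}$ factor. Cases (a) and (b) of the next theorem will give Theorems \ref{thmB} and \ref{thmA}. Case (c) contains \cite[Theorem 5.6]{HI17}, again with no assumption on centralizers. (The requirement that $N_1, \dots, N_n$ are not of type ${\rm I}$ is implicit there. It is needed, as $M_1 \ovt M_2 = (M_1 \ovt M_2) \ovt \C$ shows.)

\begin{thm}\label{thm-upf}
Suppose that $M = N_0 \ovt N_1 \ovt \cdots \ovt N_n$, where none of the factors $N_1, \dots, N_n$ is of type ${\rm I}$. Assume one of the following.
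\begin{enumerate}
\item[(a)] $M_0$ is of type ${\rm I}$.
\item[(b)] $N_1, \dots, N_n$ are nonamenable and belong to $\Cao$.
\item[(c)] None of $N_1, \dots, N_n$ is McDuff.
\end{enumerate}
Then $m \geq n$. If $m = n$, then $N_0 \sim_M M_0$ and exactly one $\sigma \in \mathfrak S_n$ satisfies $N_j \sim_M M_{\sigma(j)}$ for all $1 \leq j \leq n$.
\end{thm}

\begin{proof}
Let $F_0, \dots, F_n$ be copies of $\B(\ell^2)$ and put $F = F_0 \ovt \cdots \ovt F_n$. Apply Theorem \ref{thm-structure} to $M \ovt F$, with $M_0 \ovt F$ in place of $M_0$ and $N_j \ovt F_j$ in place of $N_j$. We obtain a unitary $u \in M \ovt F$, factors $R_j$ and a partition $(I_j)_{0 \leq j \leq n}$ with
\begin{equation}\label{eq-stable}
u(M_0 \ovt F)u^* = R_0 \ovt \cdots \ovt R_n, \qquad N_j \ovt F_j = R_j \ovt \bigovt_{i \in I_j} uM_iu^*.
\end{equation}
By the first equality, every $R_j$ is amenable.

We first prove the conclusion assuming that $R_1, \dots, R_n$ are of type ${\rm I}$. For $j \geq 1$, the set $I_j$ is then nonempty, since $N_j$ is not of type ${\rm I}$. Hence $m \geq n$. If $m = n$, then $I_0 = \emptyset$ and $I_j = \{\sigma(j)\}$ for some $\sigma \in \mathfrak S_n$. Writing $\sim$ for $\sim_{M \ovt F}$, we deduce from \eqref{eq-stable} and Lemma \ref{lem-sim}(1) that
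\begin{align*}
N_j &\sim N_j \ovt F_j = R_j \ovt uM_{\sigma(j)}u^* \sim M_{\sigma(j)} \qquad (1 \leq j \leq n), \\
N_0 &\sim N_0 \ovt F_0 = R_0 \sim u(M_0 \ovt F)u^* \sim M_0.
\end{align*}
By Lemma \ref{lem-sim}(2), $N_j \sim_M M_{\sigma(j)}$ and $N_0 \sim_M M_0$. By Lemma \ref{lem-sim}(4), the factors $M_1, \dots, M_n$ are pairwise inequivalent for $\sim_M$, so $\sigma$ is unique.

It remains to check that $R_j$ is of type ${\rm I}$ for $j \geq 1$.

(a) Here $R_j$ is a tensor factor of the type ${\rm I}$ factor $u(M_0 \ovt F)u^*$. This completes the proof of the theorem in case (a).

(b) Since $N_j$ is nonamenable, $I_j$ is nonempty. If $R_j$ were not of type ${\rm I}$, then \eqref{eq-stable} would express $F_j \ovt N_j$ as a tensor product of two factors not of type ${\rm I}$. This contradicts case (a), applied to $F_j \ovt N_j$ with $m = 1$ and $n = 2$.

(c) In this case only, we use, as in \cite{HI17}, that an amenable factor not of type ${\rm I}$ is McDuff. This is a consequence of the classification of amenable factors \cite{Co76, Kr76, Ha87}. If $R_j$ were not of type ${\rm I}$, then $N_j \ovt F_j$ would be McDuff by \eqref{eq-stable}. So would be $N_j$, contrary to the assumption. Indeed, either $N_j$ is infinite and $N_j \cong N_j \ovt F_j$, or $N_j$ is of type ${\rm II_1}$ and $N_j \cong (N_j \ovt R)^t \cong N_j \ovt R^t \cong N_j \ovt R$ for some $t > 0$.
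\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (2) implies (1). Assume (1). Tensoring $M_0$ and $N_0$ with $\B(\ell^2)$ does not affect (2), so we may suppose that
$$M_0 \ovt \cdots \ovt M_m = N_0 \ovt \cdots \ovt N_n.$$
Theorem \ref{thm-upf}(b) gives $m \geq n$, and by symmetry $m = n$. The same theorem and Lemma \ref{lem-sim}(3) now give (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thm-upf}(a) with $M_0 = N_0 = \C$. Together with Lemma \ref{lem-sim}(3), it gives every assertion except the unitary conjugacy. Suppose that $m = n$ and that all the $M_i$ are of type ${\rm III}$. If $n = 1$, then $N_1 = M_1$. If $n \geq 2$, then both $M_{\sigma(j)}$ and $M_{\sigma(j)}^c$ are of type ${\rm III}$, so $M_{\sigma(j)}$ and $N_j$ are unitarily conjugate by Lemma \ref{lem-sim}(3).
\end{proof}

\end{document}
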